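\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\title[Direct images of relative perfect complexes]{Direct images of relative perfect complexes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\LL}{\boldsymbol{\mathsf{L}}}
\newcommand{\R}{\boldsymbol{\mathsf{R}}}
\newcommand{\qc}{\mathsf{qc}}
\newcommand{\Dbq}[1]{\D^{\mathsf{b}}_{\qc}(#1)}
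\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\stag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Let $f \colon X \to Y$ be a quasi-proper map of quasi-compact quasi-separated schemes. Alonso, Jerem\'{\i}as and Sancho proved that $\R f_*$ sends $f$-perfect complexes to perfect ones. We give a short proof of their theorem in its full generality. The hypothesis is applied to a single sheaf, built from the differentials of a free model of the direct image. With coefficients in this sheaf the identity maps of the model become cocycles, and writing them as coboundaries splits the model in low degrees.
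\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The basic theorems on cohomology in families rest on the fact that a suitable direct image is a perfect complex. Illusie's relative perfect complexes \cite[Expos\'e III]{sga6} provide a general setting for this fact. For proper flat maps of finite presentation it is \cite[\stag{0DJT}]{sp}.

Building on work of Hern\'andez, L\'opez and Sancho \cite{hls}, Alonso, Jerem\'{\i}as and Sancho \cite{ajs} call a pseudo-coherent complex $\CE$ \emph{$f$-perfect} when the functor $\CE \otimes^{\LL}_X \LL f^*(-)$ respects boundedness. Their main theorem \cite[Theorem 3.3]{ajs} says that $\R f_*\CE$ then has finite flat dimension, that this property characterizes $f$-perfection if $f$ is affine, and that $\R f_*\CE$ is perfect if $f$ is quasi-proper. Neither flatness nor Noetherian hypotheses are imposed. Guisado Villalgordo and Lank have since treated proper maps of Noetherian algebraic spaces \cite[Theorem 1.3]{gl}; for related results on stacks see Cheng and Olander \cite[\S 1]{co}.

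The proof in \cite{ajs} obtains finite flat dimension from the boundedness of $\R f_*$ and the projection formula \cite[(3.9.2), (3.9.4)]{lip}. It passes to perfection through a fiberwise criterion \cite[Lemma 2.2, Theorem 2.3]{ajs}: at each point one chooses a syzygy, shows that its $\tor_1$ with the residue field vanishes, deduces by Nakayama's lemma that its stalk is free, and spreads this out to a neighborhood. The other standard route \cite[\stag{0658}]{sp} needs a bound on Tor-amplitude that is uniform in the test module. It shows that a syzygy is flat, and then appeals to the projectivity of finitely presented flat modules.

In this note we replace these arguments by one observation. Let $P$ be a complex of finite free modules and let $T_n$ be the cokernel of the transpose of $d^n$. Then \emph{the identity of $P^n$ is a cocycle of $P \otimes T_n$}, and to say that it is a coboundary is to say that
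\[
\id_{P^n} = d^{n-1}h + h'd^n
\]
for some maps $h$ and $h'$. So if $P \otimes \bigoplus_n T_n$ is bounded, $P$ is split exact in all low degrees. No residue fields, Tor-amplitude bounds, or criteria for freeness or projectivity are involved. The modules $T_n$ are the transposes of Auslander and Bridger \cite{ab}, and the observation is a form of a classical property of transposes. What we contribute is its use to prove the theorem.

\bigskip

Section \ref{prelim} fixes the terminology and states the three foundational facts that we quote. Section \ref{perf} proves the observation above and deduces that a pseudo-coherent complex of finite flat dimension is perfect (Proposition \ref{crit}). Section \ref{rel} proves the theorem (Theorem \ref{main}). There a single Mayer--Vietoris induction, of a standard kind, takes the place of both the projection formula and the boundedness of $\R f_*$. No result of \cite{ajs} is used.

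\section{Notation and preliminaries}\label{prelim}

\begin{para}
All schemes are quasi-compact and quasi-separated. Their quasi-compact open subschemes are again so, and every morphism between them is quasi-compact and quasi-separated. We write $\D(X)$ for the derived category of $\CO_X$-modules and $\D_\qc(X)$ for its subcategory of complexes with quasi-coherent cohomology. A complex is \emph{bounded} if it has cohomology in finitely many degrees; this can be tested on a finite open cover. The bounded objects of $\D_\qc(X)$ form $\Dbq{X}$.
\end{para}

\begin{para}\textbf{Finiteness conditions.}
Our definitions are those of \cite{ajs}. A complex $\CK \in \D_\qc(Y)$ is \emph{pseudo-coherent} if it is locally isomorphic, in the derived category, to a bounded above complex of finite free modules. It is \emph{perfect} if it is locally isomorphic to a bounded complex of finite locally free modules. It has \emph{finite flat dimension} if $\CK \otimes^{\LL}_Y \CM$ is bounded whenever $\CM \in \Dbq{Y}$; the bounds may depend on $\CM$. A morphism $f$ is \emph{quasi-proper} if $\R f_*\CE$ is pseudo-coherent whenever $\CE$ is.
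\end{para}

\begin{para}\label{facts}\textbf{Standard facts.}
\begin{enumerate}[(a)]
\item For a ring $A$, the functor $M \mapsto \widetilde{M}$ is an equivalence $\D(A) \to \D_\qc(\spec A)$ that respects cohomology and derived tensor products. For a map $\spec B \to \spec A$, derived direct image corresponds to restriction of scalars, and derived inverse image to $B \otimes^{\LL}_A -$ \cite[\stag{06Z0} \textit{et seq.}]{sp}. Direct summands of finite free modules give finite locally free sheaves \cite[\stag{00NX}]{sp}.

\item A quasi-coherent sheaf on an affine open subscheme of $Y$ extends to a quasi-coherent sheaf on $Y$, namely its direct image \cite[\stag{01LC}]{sp}.

\item Given $f \colon X \to Y$, $\CE \in \D(X)$ and an open $U \subset X$, put $\CK_U := \R(f|_U)_*(\CE|_U)$. Any two opens $U, U' \subset X$ give a Mayer--Vietoris distinguished triangle \cite[\stag{08HZ}]{sp}
\[
\CK_{U \cup U'} \lto \CK_U \oplus \CK_{U'} \lto \CK_{U \cap U'} \overset{+}{\lto}.
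\]
\end{enumerate}
\end{para}

\section{Recognizing perfect complexes}\label{perf}

\begin{para}\label{test}
Let $A$ be a ring and $(P,d)$ a complex of finite free $A$-modules. For $n \in \ZZ$ set
\[
T_n := \cok\bigl(\Hom_A(P^{n+1},A) \xrightarrow{\ u \,\mapsto\, u d^n\ } \Hom_A(P^n,A)\bigr).
\]
\end{para}

\begin{lem}\label{key}
If $\h^n(P \otimes_A T_n) = 0$, there are linear maps $h \colon P^n \to P^{n-1}$ and $h' \colon P^{n+1} \to P^n$ such that
\begin{equation}\label{split}
\id_{P^n} = d^{n-1}h + h'd^n.
\end{equation}
\end{lem}

\begin{proof}
Since $P^i$ is finite free, tensoring the definition of $T_n$ with it gives
\[
P^i \otimes_A T_n = \Hom_A(P^n,P^i)\,\big/\,\{\, u d^n \mid u \in \Hom_A(P^{n+1},P^i) \,\},
\]
and the differential of $P \otimes_A T_n$ becomes $[v] \mapsto [d^i v]$. The class $[\id_{P^n}]$ is a cocycle of degree $n$, because $d^n = u d^n$ with $u = \id_{P^{n+1}}$. By hypothesis it equals $[d^{n-1}h]$ for some $h$, and this equality is \eqref{split}.
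\end{proof}

\begin{prop}\label{crit}
A pseudo-coherent complex $\CK \in \D_\qc(Y)$ of finite flat dimension is perfect.
\end{prop}

\begin{proof}
Any point of $Y$ has a neighborhood $V = \spec A$ with $\CK|_V \cong \widetilde{P}$, where $P$ is a bounded above complex of finite free modules. Let $T := \bigoplus_{n \in \ZZ} T_n$, and extend $\widetilde{T}$ to a quasi-coherent sheaf $\CT$ on $Y$ by \ref{facts}(b). The complex $\CK \otimes^{\LL}_Y \CT$ is bounded, and its restriction to $V$ corresponds to $P \otimes_A T = \bigoplus_n P \otimes_A T_n$. So there is an integer $a$ with $\h^n(P \otimes_A T_n) = 0$ for all $n < a$, and Lemma \ref{key} gives an identity \eqref{split} in each of these degrees.

Evaluating \eqref{split} on cocycles shows that $\h^n(P) = 0$ for $n < a$. Hence $P$ is quasi-isomorphic to its bounded quotient
\[
0 \lto P^a/\Img(d^{a-1}) \lto P^{a+1} \lto P^{a+2} \lto \cdots.
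\]
Composing \eqref{split} for $n = a-1$ with $d^{a-1}$ gives $d^{a-1} = d^{a-1}h'd^{a-1}$. Thus $d^{a-1}h'$ retracts $P^a$ onto $\Img(d^{a-1})$, and the first term displayed is a direct summand of $P^a$. Therefore $\CK|_V$ is perfect.
\end{proof}

\begin{rem}
The statement of Proposition \ref{crit} is known. It is part of \cite[Theorem 2.3]{ajs}, and with uniform bounds it goes back to \cite[Expos\'e I, \S 5]{sga6}. The fiberwise criterion also contained in \cite[Theorem 2.3]{ajs} is a finer result, which we neither use nor reprove.

The module $T_n$ is a transpose $\Tr C$ of $C := \cok(d^n)$ in the sense of \cite{ab}. If $P$ is exact in degree $n$, then $\h^n(P \otimes_A T_n) = \tor_1^A(C,\Tr C)$. This group is classically identified with the endomorphisms of $C$ modulo those that factor through a projective module; see \cite[Lemma 3.9]{yo90}. Lemma \ref{key} adapts the resulting test for projectivity to complexes not assumed exact. Direct sums of the cokernels of all the differentials of a complex are used, for other purposes, by Yoshino \cite[\S\S 2--3]{yo18}.
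\end{rem}

\section{Direct images of relatively perfect complexes}\label{rel}

\begin{para}
Let $f \colon X \to Y$ be a map of schemes. Following \cite[3.1]{ajs}, a pseudo-coherent complex $\CE$ on $X$ is \emph{$f$-perfect} if $\CE \otimes^{\LL}_X \LL f^*\CM$ is bounded whenever $\CM \in \Dbq{Y}$.
\end{para}

\begin{thm}[{\cite[Theorem 3.3]{ajs}}]\label{main}
For any map of schemes $f \colon X \to Y$ and any pseudo-coherent complex $\CE$ on $X$, the following hold.
\begin{enumerate}[1.]
\item The complex $\R f_*\CE$ has finite flat dimension whenever $\CE$ is $f$-perfect. For affine $f$ the two conditions are equivalent.
\item The complex $\R f_*\CE$ is perfect whenever $\CE$ is $f$-perfect and $f$ is quasi-proper.
\end{enumerate}
\end{thm}

\begin{proof}
1. Fix $\CM \in \Dbq{Y}$. It suffices to show that if $\CE \otimes^{\LL}_X \LL f^*\CM$ is bounded, then $\R f_*\CE$ lies in $\D_\qc(Y)$ and $\R f_*\CE \otimes^{\LL}_Y \CM$ is bounded, and that the converse holds for affine $f$. These conditions can be tested over the members of a finite affine cover of $Y$, so we may take $Y = \spec A$ and $\CM = \widetilde{M}$.

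If $X = \spec B$ and $\CE = \widetilde{E}$, then by \ref{facts}(a) the complex $\R f_*\CE$ lies in $\D_\qc(Y)$, and the two tensor products correspond to the two sides of
\[
E \otimes^{\LL}_B (B \otimes^{\LL}_A M) \cong E \otimes^{\LL}_A M.
\]
This settles both directions when $f$ is affine.

For general $X$, assume that $\CE \otimes^{\LL}_X \LL f^*\CM$ is bounded. With the notation of \ref{facts}(c), call an open $U \subset X$ \emph{good} if $\CK_U \in \D_\qc(Y)$ and $\CK_U \otimes^{\LL}_Y \CM$ is bounded. We have just seen that affine opens are good. By the Mayer--Vietoris triangle, $U \cup U'$ is good as soon as $U$, $U'$ and $U \cap U'$ are. Apply this to a union of $r$ affine opens, with $U'$ the last one and $U$ the union of the others. If $U \cup U'$ is separated, then $U \cap U'$ is a union of $r-1$ affine opens; so, by induction on $r$, all separated quasi-compact opens are good. In any case $U \cap U'$ is quasi-compact and, being contained in $U'$, separated; hence it is good. The same induction now shows that all quasi-compact opens are good, $X$ among them.

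2. The complex $\R f_*\CE$ is pseudo-coherent by the definition of a quasi-proper map, and has finite flat dimension by part 1. Proposition \ref{crit} applies.
\end{proof}

\begin{rem}
The induction in part 1 is the usual reduction to affine opens; compare \cite[Proposition 3.3.1]{bb}. For the corresponding statement about Tor-amplitude see \cite[Expos\'e III, \S 3]{sga6}. A reader who grants the projection formula and the boundedness of $\R f_*$ may read off part 1 from them, as is done in \cite{ajs}. The whole proof then consists of Lemma \ref{key} and Proposition \ref{crit}.
\end{rem}

\end{document}
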